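\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\allowdisplaybreaks

\begin{document}
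\title[Nonsymmetric nonlocal forms at the critical endpoint]{Nonsymmetric nonlocal forms at the critical endpoint: H\"older estimates without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal operator, nonsymmetric form, critical drift, weak Harnack inequality}

\begin{abstract}
We prove a weak Harnack inequality and a H\"older estimate for parabolic equations with nonsymmetric jumping kernels whose nonlocal drift lies in the endpoint space $L^\infty_tL^{d/\alpha}_x$, or in $L^\infty_tL^{d/\alpha,q}_x$ with $q<\infty$. These are a priori estimates: under a qualitative hypothesis, the drift enters the constants only through its norm, which may be large. They contain the main theorem of Kassmann and Weidner and remove two of its assumptions. The proof also covers second order equations with drift in $L^\infty_tL^d_x$, $d\ge3$, with no condition on the divergence. Examples show that neither $q<\infty$ nor the qualitative hypothesis can be dropped.
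\end{abstract}
\maketitle

\section{Introduction}

This article determines how the regularity theory for nonsymmetric nonlocal operators behaves when the drift is critical, large and time-dependent. We consider
\begin{equation}\label{PDE}\tag{PDE}
\partial_tu-L_tu=f\ \text{ in } I\times\Omega,\qquad -L_tu(x)=2\,\mathrm{p.v.}\!\int_{\R^d}(u(x)-u(y))\,k(t;x,y)\dd y .
\end{equation}
Here $0<\alpha<2\wedge d$, $\Omega=B_{2R}$ is a ball, $I=I_R(t_0)=(t_0-R^\alpha,t_0+R^\alpha)$, and $f$ is bounded. The kernel $k\ge0$ is measurable. Its symmetric and antisymmetric parts in $(x,y)$ are $k_s$ and $k_a$, so that $|k_a|\le k_s$.

Kassmann and Weidner \cite{KW1} measure the lack of symmetry by
\begin{equation}\label{eq:W}
W(t,x)=\int_\Omega\frac{|k_a(t;x,y)|^2}{J(x,y)}\dd y,
\end{equation}
where $J$ is a symmetric kernel whose energy is dominated by that of $k_s$. The function $W$ corresponds to $|b|^2$ for the operator $\operatorname{div}(A\nabla u)+b\cdot\nabla u$. They prove a weak Harnack inequality and a H\"older estimate for time-independent kernels with $W\in L^\theta$, $\theta\ge d/\alpha$ \cite[Theorem 1.1]{KW1}. For time-dependent kernels they require \cite[Theorem 1.5(i)]{KW1}
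\begin{equation}\label{eq:CP}
W\in L^\mu_tL^\theta_x,\qquad \frac{d}{\alpha\theta}+\frac1\mu\le1,\qquad\theta>\frac d\alpha .
\end{equation}
Both theorems use an ellipticity condition (K2) on $k_s-|k_a|$ and, for the H\"older estimate, a decay condition ($\infty$-Tail). The remark after \cite[Theorem 1.5]{KW1} points out that the case $(\mu,\theta)=(\infty,d/\alpha)$ is open, for second order equations as well. That case is our subject.

\subsection{Main results}
The assumptions are stated in Section~\ref{sec:ass}. All infima are essential infima, and $Q^\oplus=(t_0+R^\alpha-(R/2)^\alpha,t_0+R^\alpha)\times B_R$.

\begin{theorem}\label{thm:main}
Assume \eqref{cutoff}, \eqref{poinc}, \eqref{sob}, \eqref{K1} and \eqref{Q}. There are $c,C>0$ and $p_0,\gamma,\delta\in(0,1)$, depending only on $d,\alpha,\Lambda,q,M$, such that the following holds.
\begin{itemize}
\item[(i)] (Weak Harnack inequality.) Every nonnegative supersolution to \eqref{PDE} satisfies
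\begin{equation}\label{eq:wHI}
\inf_{Q^\oplus}u\ge c\Big(\fint_{(t_0-R^\alpha,t_0)\times B_R}u^{p_0}\Big)^{1/p_0}-2R^\alpha\|f\|_\infty .
\end{equation}
\item[(ii)] (H\"older estimate.) Every bounded solution to \eqref{PDE} satisfies
\[
|u(t,x)-u(s,y)|\le C\big(\|u\|_{L^\infty(I\times\R^d)}+R^\alpha\|f\|_\infty\big)\Big(\frac{|x-y|+|t-s|^{1/\alpha}}{R}\Big)^\gamma
\]
for almost all $(t,x),(s,y)\in I_{R/2}(t_0)\times B_R$.
\item[(iii)] (Exponent one.) With $c'>0$ depending in addition on $\|g_\delta\|_{L^1(I)}$ from \eqref{Q}, every nonnegative supersolution satisfies
\[
\inf_{Q^\oplus}u\ge c'\fint_{(t_0-R^\alpha,\,t_0-R^\alpha+(R/2)^\alpha)\times B_{R/2}}u-2R^\alpha\|f\|_\infty .
\]
\end{itemize}
\end{theorem}

The same proof gives a result for local operators.

\begin{theorem}\label{thm:local}
Let $d\ge3$, and let $A(t,x)$ be measurable with $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Let $W=|b|^2$ satisfy \eqref{K1} and \eqref{Q} with $\alpha=2$. Then Theorem~\ref{thm:main} holds with $\alpha=2$ for $\partial_tu-\operatorname{div}(A\nabla u)-b\cdot\nabla u=f$. In particular, for bounded $b$, (i) and (ii) hold with constants depending only on $d$, $\Lambda$ and $\|b\|_{L^\infty_tL^d_x}$.
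\end{theorem}

The hypotheses of Theorem~\ref{thm:main} are sharp in two respects.

\begin{theorem}\label{thm:sharp}
Let $J(x,y)=|x-y|^{-d-\alpha}$.
\begin{itemize}
\item[(i)] There is a family of time-independent kernels with $J/2\le k_s\le J$, satisfying \eqref{Q}, for which $W$ is uniformly bounded in $L^{d/\alpha,\infty}$, but \eqref{eq:wHI} holds with no uniform $c,p_0>0$.
\item[(ii)] There is a kernel with $k\asymp J$ and $W\in L^\infty(\R;L^{d/\alpha}(\R^d))$ for which $\partial_tv=L_tv$ has a solution $0\le v\le1$ in $\R\times\R^d$, in the sense of Definition~\ref{def:sol}, that vanishes for $t\le0$ and has no version continuous at $(0,0)$.
\end{itemize}
\end{theorem}

\begin{remark*}
\begin{itemize}
\item[(i)] The question from \cite{KW1} thus has a two-sided answer. At $(\mu,\theta)=(\infty,d/\alpha)$ the H\"older estimate is true as an a priori estimate, but false for arbitrary bounded energy solutions.
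\item[(ii)] Parts (ii) and (iii) of Theorem~\ref{thm:main} contain \cite[Theorems 1.1 and 1.5(i)]{KW1} and show that (K2) and ($\infty$-Tail) are not needed there. The dual equation is not treated here.
\item[(iii)] For time-independent kernels \eqref{Q} is automatic. Also in that case the class of drifts and the dependence of the constants improve on \cite{KW1}. For $\theta=d/\alpha$, the proof of \cite[Lemma 2.4]{KW1} truncates $W$ at a height which its norm does not control.
\end{itemize}
\end{remark*}

\subsection{Discussion of assumptions}\label{sec:ass}
For a symmetric kernel $K$ we write
\[
\cE^K_B(v)=\int_B\int_B(v(x)-v(y))^2K(x,y)\dd y\dd x,\qquad \cE^K=\cE^K_{\R^d}.
\]
Throughout, $\Lambda\ge1$, and $K,J$ are symmetric kernels with $\Lambda^{-1}K\le k_s(t)\le\Lambda K$ and
\begin{equation}\label{eq:J}
\cE^J_B(v)\le\Lambda\cE^K_B(v)\quad\text{for all balls }B\subset\Omega\text{ and all }v\in L^2(B).
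\end{equation}
The conditions on the symmetric part are those of \cite{KW1}.

\begin{assumption*}[Cutoff, Poinc, Sob]
Let $B_{2r}\subset\Omega$ be any ball and $0<\rho\le r$. There is a radially nonincreasing function $\tau$ with $\one_{B_r}\le\tau\le\one_{B_{r+\rho}}$ and
\begin{equation}\label{cutoff}\tag{Cutoff}
\sup_{x\in B_{r+\rho}}\int_{\R^d}(\tau(x)-\tau(y))^2K(x,y)\dd y\le\Lambda\rho^{-\alpha}.
\end{equation}
Moreover, for all $v\in L^2(B_{r+\rho})$,
\begin{gather}
\label{poinc}\tag{Poinc}\int_{B_r}\Big(v-\fint_{B_r}v\Big)^2\le\Lambda r^\alpha\cE^K_{B_r}(v),\\
\label{sob}\tag{Sob}\|v^2\|_{L^{d/(d-\alpha)}(B_r)}\le\Lambda\cE^K_{B_{r+\rho}}(v)+\Lambda\rho^{-\alpha}\|v^2\|_{L^1(B_{r+\rho})}.
\end{gather}
\end{assumption*}

On the Lorentz space $L^{d/\alpha,q}$ we use as quasi-norm the $\ell^q(\Z)$-norm of the sequence $2^i|\{|U|>2^i\}|^{\alpha/d}$. The choice $q=d/\alpha$ gives $L^{d/\alpha}$. For $q=\infty$ an equivalent norm is
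\[
[U]=\sup_E|E|^{\alpha/d-1}\int_E|U| .
\]

\begin{assumption*}[K1$^*$]
There are $1\le q<\infty$, $M>0$ and $g,U\ge0$ such that
\begin{equation}\label{K1}\tag{K1$^*$}
W(t,x)\le g(t)+U(t,x),\qquad\|g\|_{L^1(I)}\le M,\qquad\sup_{t\in I}\|U(t)\|_{L^{d/\alpha,q}(\Omega)}\le M .
\end{equation}
\end{assumption*}

\begin{assumption*}[Q]
For every $\delta>0$ there is $0\le g_\delta\in L^1(I)$ such that
\begin{equation}\label{Q}\tag{Q}
[(W(t)-g_\delta(t))_+]\le\delta\quad\text{for almost every }t\in I.
\end{equation}
\end{assumption*}

\begin{remark*}
\begin{itemize}
\item[(i)] A time-independent $W\in L^{d/\alpha,q}$ satisfies both assumptions, because $[W\one_{\{W>n\}}]\to0$ when $q<\infty$.
\item[(ii)] So does every $W$ as in \eqref{eq:CP}. If $\theta=\infty$, take $g(t)=\|W(t)\|_\infty$. Otherwise $g(t)=n\|W(t)\|_\theta^{\theta/(\theta-d/\alpha)}$ is integrable, and $\int_{\{W(t)>g(t)\}}W(t)^{d/\alpha}\le n^{d/\alpha-\theta}$.
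\item[(iii)] If $k$ satisfies only \eqref{K1}, the kernels $k_s+k_a\one_{\{W(t,x)\vee W(t,y)\le n\}}$ satisfy \eqref{Q}, and \eqref{K1} with the same $M$. Hence Theorem~\ref{thm:main}(i),(ii) hold for them uniformly in $n$.
\end{itemize}
\end{remark*}

\subsection{Strategy of proof}
Consider $\partial_tu=\Delta u+b\cdot\nabla u$. A large $b\in L^\infty_tL^d_x$ cannot be absorbed into the energy on any cylinder, since it may concentrate at every scale. At each fixed time, however, it is large at only boundedly many scales. We use this in two steps.

First, we bound $u$ from below at a single time $t$ by $c\,e^{-C\cP(t)}$. The potential $\cP(t)$ adds up, over all $r$, the size of the drift at scale $r$ during $(t-r^2,t)$. It may be infinite, but its time average is bounded. So the lower bound holds at most times.

Second, positivity has to be carried across the remaining times. We show that multiplying the time span by a large factor $A$ multiplies the distance over which positivity can be lost by at most $CA^{1/4}$, as long as that distance is far above the parabolic scale. This is less than parabolic scaling allows. Any qualitative bound for the distance therefore improves itself to a universal one.

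Several tools are borrowed. The choice of levels in the first step follows Kilpel\"ainen and Mal\'y \cite{KM}, and averaging a critical potential in time is in the spirit of Yamazaki \cite{Yam}. Selecting a spherical layer with little drift is Safonov's device for elliptic equations, see \cite[Theorem $2.5'$]{NU}. Here no layer need be good at all times, so the selection is nested. The splitting of the integrand in Section~\ref{sec:cacc} and the treatment of $J$ come from \cite{KW1}. The logarithmic estimate goes back to Moser, and the covering argument to Krylov and Safonov \cite{KS}.

\subsection{Related literature}
For symmetric kernels see \cite{FK}. The sequel \cite{KW2} to \cite{KW1} proves Harnack inequalities, still under (K2) and without the endpoint. Other nonsymmetric classes are treated in \cite{IS}, under cancellation conditions on $k_a$, and in \cite{SS}, by non-divergence methods. Nonlocal equations with a first order drift are studied in \cite{Liao}.

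For second order \emph{elliptic} equations, Harnack inequalities depending only on the norm of $b$ in $L^d$, or in $L^{d,q}$ with $q<\infty$, are due to Nazarov and Ural'tseva \cite{NU} and Sakellaris \cite{Sak}. These are the closest predecessors of Theorem~\ref{thm:local}. The parabolic results at the endpoint that we know of need more than the norm: a condition on $\operatorname{div}b$ \cite{NU,SSSZ,RZ}, continuity in time \cite{RZ}, a small form bound or Morrey norm \cite{LZ,Kry1}, or the stronger norm $L^d_xL^\infty_t$ \cite{Chen}. Luo and Zhao \cite{LZ} show that strong solvability of the associated stochastic equation can fail in $L^\infty_tL^d_x$. Krylov \cite{Kry2} gives a bounded discontinuous solution of a heat equation with singular drift. We have not compared his construction with ours, and Theorem~\ref{thm:sharp} concerns nonlocal operators only.

\subsection{Outline}
Section~\ref{sec:prelim} contains the solution concept and a substitute for (K2), and Section~\ref{sec:cacc} the energy estimates. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:wHI} and~\ref{sec:hoelder}, Theorem~\ref{thm:local} in Section~\ref{sec:local}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ex}.

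\section{Preliminaries}\label{sec:prelim}

Balls appearing in the same statement are concentric unless a center is displayed, and $2B$ is the double of $B$. For an open set $D$ let $D_\rho=\{x:\operatorname{dist}(x,D^c)>\rho\}$. We abbreviate $v_x=v(x)$, $k_{xy}=k(t;x,y)$ and $\chi=1+\alpha/d$.

\subsection{Weak solution concept}
For a ball $B\subset\Omega$, let $V(B|\R^d)$ consist of all $v:\R^d\to\R$ with $v|_B\in L^2(B)$ and $\int_B\int_{\R^d}(v_x-v_y)^2K<\infty$. Let $H_B$ be the subspace of functions vanishing outside $B$. For $u\in V(B|\R^d)$ and $\phi\in H_B\cap L^\infty$ put
\[
\cE_t(u,\phi)=\int_{\R^d}\int_{\R^d}(u_x-u_y)(\phi_xk_{xy}-\phi_yk_{yx})\dd y\dd x .
\]
The integrand equals $(u_x-u_y)\big((\phi_x-\phi_y)k_s+(\phi_x+\phi_y)k_a\big)$. It is integrable, because $|\phi_x+\phi_y|=|\phi_x-\phi_y|$ off $B\times B$ and
\begin{equation}\label{eq:welldef}
\int_B\int_B|u_x-u_y||k_a|\le\big(\Lambda\cE^K_B(u)\|W(t)\|_{L^1(B)}\big)^{1/2}.
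\end{equation}

\begin{definition}\label{def:sol}
Let $I'\subset I$ be an interval. A function $u\in C(I';L^2(B))\cap L^2_{loc}(I';V(B|\R^d))$ is a supersolution in $I'\times B$ if
\[
(u(t_2)-u(t_1),\phi)+\int_{t_1}^{t_2}\cE_t(u(t),\phi)\dd t\ge\int_{t_1}^{t_2}(f(t),\phi)\dd t
\]
for all $[t_1,t_2]\subset I'$ and $0\le\phi\in H_B\cap L^\infty$. It is a solution if equality holds. A (super)solution in $I'\times D$, with $D$ open, is one in $I'\times B$ for every ball $B\subset D$.
\end{definition}

This includes the supersolutions of \cite{KW1}, which have $\partial_tu\in L^1_{loc}(I;L^2)$. Nonnegative always means nonnegative on $I'\times\R^d$, and $f=0$ unless $f$ is mentioned.

Let $\tau$ be a cutoff function supported in $B$. Let $G'\ge0$ be bounded and Lipschitz on an interval containing the range of a supersolution $u$. Then
\begin{equation}\label{eq:chain}
\ddt\int\tau^2G(u)+\cE_t(u,\tau^2G'(u))\ge0 .
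\end{equation}
Here and below, differential inequalities are meant after integration over an arbitrary $[t_1,t_2]$. To obtain \eqref{eq:chain}, test the inequality for the Steklov average $u_h$ with $\tau^2G'(u_h)$, integrate in time, and move the average onto the test function. The resulting test functions are uniformly bounded, and converge in measure and weakly in $L^2_tH_B$. By \eqref{eq:welldef} and $W\in L^1(I\times\Omega)$ this suffices to let $h\to0$.

\subsection{Auxiliary results}
Evaluating \eqref{cutoff}, with both radii equal to $\rho/2$, at the center gives
\begin{equation}\label{eq:tail}
2\int_{B_\rho(x)^c}k(t;x,y)\dd y\le C_0\rho^{-\alpha}\quad\text{if }B_\rho(x)\subset\Omega,\qquad C_0=16\Lambda^2 .
\end{equation}

\begin{lemma}\label{lem:modify}
Let $u$ be a supersolution in $[t_1,t_2]\times D$ with right-hand side $f$. Let $\psi\ge0$ be bounded and vanish on $[t_1,t_2]\times D$. Then $u+\psi+F\cdot(t-t_1)$ is a supersolution in $[t_1,t_2]\times D_\rho$ with right-hand side $0$, provided that the constant $F$ satisfies
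\[
F\ge\|f\|_\infty+2\sup_{[t_1,t_2]\times D_\rho}\int\psi(t,y)k(t;x,y)\dd y .
\]
One may take $F=\|f\|_\infty+C_0\rho^{-\alpha}\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
For a ball $B\subset D_\rho$ we have $\psi(t)\in V(B|\R^d)$ by \eqref{eq:tail}, and $\cE_t(\psi,\phi)=-2\iint\phi_x\psi_yk_{xy}$ for $\phi\in H_B\cap L^\infty$.
\end{proof}

\begin{lemma}\label{lem:form}
Let $B_{2r}\subset\Omega$, let $v\in L^2$ vanish outside $B_r$, and put $N(v)=\cE^K(v)+r^{-\alpha}\|v\|_2^2$. Then, with $C=C(d,\alpha,\Lambda)$ and for every $U\ge0$,
\[
\int|v|^{2\chi}\le\Lambda N(v)\|v\|_2^{2\alpha/d},\qquad\int Uv^2\le C[U]N(v).
\]
\end{lemma}

\begin{proof}
By \eqref{sob}, $\|v^2\|_{d/(d-\alpha)}\le\Lambda N(v)$, and H\"older's inequality gives the first claim. For the second we use Maz'ya's truncations $v_i=(|v|-2^i)_+\wedge2^i$, $i\in\Z$, which satisfy $\sum_iN(v_i)\le N(v)$. With $E_i=\{|v|\ge2^{i+1}\}$,
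\[
\int Uv^2\le\sum_i4^{i+2}\int_{E_i}U\le16[U]\sum_i4^i|E_i|^{1-\alpha/d}\le16[U]\sum_i\|v_i^2\|_{d/(d-\alpha)}.\qedhere
\]
\end{proof}

Fix $p=\sqrt{d/\alpha}$ and put $\nu=d/(\alpha p)$. We only use that $p>1$, $\nu>1$ and $p\nu=d/\alpha$. Given $U_1\ge0$, extended by zero outside $I\times\Omega$, define
\[
\omega_E(t,s)=s^{1-\nu}\big\|U_1(t)\one_{\{U_1(t)>1/s\}}\big\|_{L^p(E)},\qquad
\cP_E(t,T)=\int_0^T\Big(\fint_{t-s}^t\omega_E(t',s)\dd t'\Big)\frac{\dd s}s .
\]

\begin{lemma}\label{lem:decomp}
For every $\delta_0\in(0,1)$ there are $M_1=M_1(d,\alpha,q,M,\delta_0)\ge1$ and $U_0,U_1\ge0$ such that, for almost every $t$,
\begin{equation}\label{eq:red}
\begin{gathered}
W\le g+U_0+U_1,\qquad[U_0(t)]\le\delta_0,\qquad[U_1(t)]\le M_1,\qquad\|g\|_{L^1(I)}\le M_1,\\
\sup_{s>0}\omega_\Omega(t,s)\le M_1,\qquad\int_0^\infty\omega_\Omega(t,s)\frac{\dd s}s\le M_1 .
\end{gathered}
\end{equation}
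\end{lemma}

\begin{proof}
Fix $t$ and $\delta'>0$. Call $i\in\Z$ large if $2^i|\{U>2^i\}|^{\alpha/d}>\delta'$. There are at most $(M/\delta')^q$ large indices. Let $U_1$ be the sum of $U\one_{\{2^i<U\le2^{i+1}\}}$ over the large $i$, and let $U_0=U-U_1$. If $l$ is the first index $\ge i$ that is not large, then $\{U_0>2^i\}\subset\{U>2^l\}$. Hence $[U_0]\le C\delta'\le\delta_0$ for small $\delta'$. Clearly $[U_1]\le CM$. Each large $i$ contributes at most $2M^\nu(2^is)^{1-\nu}\one_{\{2^is>1/2\}}$ to $\omega_\Omega(t,s)$, which gives the last two bounds.
\end{proof}

We fix $\delta_0=\delta_0(d,\alpha,\Lambda)$ as small as the proofs of Lemmas~\ref{lem:K2} and~\ref{lem:cacc} require. From now on \eqref{K1} is used only through \eqref{eq:red}. Constants depend on $d,\alpha,\Lambda,M_1$, and a subscript $\sigma$ indicates an additional dependence. Condition \eqref{eq:red} and the assumptions on $K,J$ are invariant under $(t,x)\mapsto(\lambda^\alpha t,\lambda x)$, so we may normalize one length in each proof. By Fubini's theorem,
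\begin{equation}\label{eq:avg}
\int_a^{a+T}\cP_\Omega(t,T)\dd t\le\int_{a-T}^{a+T}\int_0^T\omega_\Omega(t',s)\frac{\dd s}s\dd t'\le2M_1T .
\end{equation}

\subsection{A substitute for (K2)}
Let $j(t)=k_s(t)-|k_a(t)|=k_{xy}\wedge k_{yx}$. The next lemma shows that this kernel retains some coercivity.

\begin{lemma}\label{lem:K2}
Let $\sigma\in(0,1)$, $m>0$ and $B=B_{r+\rho}\subset\Omega$ with $\sigma m^{\alpha/d}\le\rho^\alpha$. Let $t$ satisfy \eqref{eq:red} and $\sigma g(t)\le m^{-\alpha/d}$. Suppose that $v:B\to[0,1]$ satisfies $\cE^K_B(v)<\infty$ and
\[
|\{v>0\}|\le m,\qquad|\{v=0\}\cap B_r|\ge\sigma m,\qquad|\{v=1\}\cap B_r|\ge\sigma m .
\]
Then $\cE^{j(t)}_B(v)\ge c_\sigma m^{1-\alpha/d}$.
\end{lemma}

\begin{proof}
We may take $m=1$. We have $K\le\Lambda(j+|k_a|)$ and $|k_a|\le J/(2\Lambda^2)+\Lambda^2k_a^2/J$. So by \eqref{eq:J}, every $h:B'\to[0,1]$ of finite energy on a ball $B'\subset\Omega$ satisfies
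\begin{equation}\label{eq:Kj}
\cE^K_{B'}(h)\le2\Lambda\cE^j_{B'}(h)+4\Lambda^3\int_{B'\cap\{h>0\}}W .
\end{equation}

\emph{Step 1: a scale at which the drift is small.} Let $\eps_1$ be small, depending on $\sigma$, so that $2\eps_1\le\rho$ and $|B_{\eps_1}|^{\alpha/d}\le\sigma\delta_0$. Define $\eps_0$ by $\alpha\log(\eps_1/\eps_0)=2M_1\delta_0^{-\nu}$. By the last bound in \eqref{eq:red} there is $\eps\in[\eps_0,\eps_1]$ with $\omega_\Omega(t,s)\le\delta_0^\nu$, where $s=\mu^{\alpha/d}/\delta_0$ and $\mu=|B_\eps|$. For all $x\in B_r$,
\begin{equation}\label{eq:smallW}
\int_{B_\eps(x)}W\le g\mu+\delta_0\mu^{1-\alpha/d}+\frac\mu s+\mu^{1-1/p}s^{\nu-1}\omega_\Omega(t,s)\le4\delta_0\mu^{1-\alpha/d}.
\end{equation}

\emph{Step 2: truncation.} Let $n=\lceil2/|B_{\eps_0}|\rceil$. One of the sets $\{l<nv<l+1\}$, $l=0,\dots,n-1$, has measure at most $1/n\le\mu/2$. Put $h=(nv-l)_+\wedge1$. Since $\cE^j_B(h)\le n^2\cE^j_B(v)$, it suffices to bound $\cE^j_B(h)$ from below, and we may assume $\cE^j_B(h)\le1$. Then \eqref{eq:Kj} gives $\cE^K_B(h)\le C_\sigma$, independently of $\eps_1$.

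\emph{Step 3: a ball on which $h$ has mean $1/2$.} Let $a(x)=\fint_{B_\eps(x)}h$. Suppose that $a<1/2$ throughout $B_r$, or that $a>1/2$ throughout $B_r$. Cover $B_r$ by balls $B_\eps(x_i)$, $x_i\in B_r$, with bounded overlap. Then \eqref{poinc} yields
\[
\frac\sigma4\le\sum_i\int_{B_\eps(x_i)}(h-a(x_i))^2\le C_\sigma\eps_1^\alpha,
\]
which is false for small $\eps_1$. Hence $a(x)=1/2$ for some $x\in B_r$. On at least half of $B_\eps(x)$ we have $h\in\{0,1\}$. By \eqref{poinc}, \eqref{eq:Kj} and \eqref{eq:smallW},
\[
\mu/8\le\Lambda\eps^\alpha\cE^K_{B_\eps(x)}(h)\le2\Lambda^2\eps^\alpha\cE^j_B(h)+C(d,\alpha,\Lambda)\delta_0\mu .
\]
For small $\delta_0$ this gives $\cE^j_B(h)\ge c\eps_0^{d-\alpha}$.
\end{proof}

\section{Caccioppoli-type estimates}\label{sec:cacc}

In this section $0<\rho\le r$, $B=B_{r+\rho}$, $2B\subset\Omega$, and $\tau$ is given by \eqref{cutoff}. We write $\tau_\wedge=\tau_x\wedge\tau_y$. If $\tau_x\le\tau_y$, then $\tau_xv_x-\tau_yv_y=\tau_\wedge(v_x-v_y)+(\tau_x-\tau_y)v_y$. Therefore
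\begin{equation}\label{eq:prod}
\cE^K(\tau v)\le2\int_B\int_B\tau_\wedge^2(v_x-v_y)^2K+4\Lambda\rho^{-\alpha}\int_Bv^2 .
\end{equation}

\subsection{An algebraic estimate}

\begin{lemma}\label{lem:alg}
Let $v\in L^2(B)$ with $\cE^K_B(v)<\infty$, and let $\zeta=|v_x-v_y|$ or $\zeta=1-e^{-|v_x-v_y|}$. Let $F:B\to[0,\infty)$ satisfy $\zeta\le\bar F:=F_x\vee F_y$, and let $c_0\in(0,1]$. Let $S$ be symmetric on $B\times B$. Suppose that for each pair, in one of its two orders,
\begin{equation}\label{eq:S}
S(x,y)\ge c_0\zeta^2\tau_x^2k_{xy}+Q\,(\tau_x^2k_{xy}-\tau_y^2k_{yx})\quad\text{with some }0\le Q\le\zeta\bar F/c_0 .
\end{equation}
Then, with constants depending only on $c_0$ and $\Lambda$,
\[
\int_B\int_BS\ge c\int_B\int_B\tau_\wedge^2\zeta^2K-C\int_B(W\tau^2+\rho^{-\alpha})F^2 .
\]
\end{lemma}

\begin{proof}
Let $\Delta=|\tau_x-\tau_y|$. We have
\[
\zeta^2\tau_x^2k_{xy}\ge\tau_\wedge^2(\zeta^2k_s-\zeta\bar F|k_a|),\qquad
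\tau_x^2k_{xy}-\tau_y^2k_{yx}\ge-2\tau_\wedge^2|k_a|-2(2\tau_\wedge\Delta+\Delta^2)k_s .
\]
By Young's inequality, for every $\delta>0$,
\[
S\ge\tau_\wedge^2\zeta^2\Big(\frac{c_0}2k_s-\delta J\Big)-C(c_0,\delta)\bar F^2\Big(\tau_\wedge^2\frac{k_a^2}J+\Delta^2k_s\Big).
\]
The integral of the last term is bounded by \eqref{eq:W} and \eqref{cutoff}. It remains to show $\iint\tau_\wedge^2\zeta^2J\le C\Lambda\iint\tau_\wedge^2\zeta^2K$ and to choose $\delta$ small.

For $\zeta=|v_x-v_y|$, integrate \eqref{eq:J} over the balls $\{\tau^2>a\}$, $0<a<1$, as in \cite[Lemma 2.6]{KW1}. In the other case, apply this to $\cos\lambda v$ and $\sin\lambda v$, and use that
\[
\zeta^2\asymp(v_x-v_y)^2\wedge1\asymp\int_0^1|e^{i\lambda v_x}-e^{i\lambda v_y}|^2\dd\lambda
\]
with absolute constants.
\end{proof}

\subsection{Energy inequalities}
For $u\ge0$ and $0<\eta<1/9$ put
\[
\beta(u)=1-(1-u)_+^2,\qquad w=\log\frac{1+\eta}{\beta(u)+\eta},\qquad\ell=\log\frac1{3\eta}>1 .
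\]
Then $0\le w\le\ell+2$ and $\{w>0\}=\{u<1\}$, and $w\ge\ell$ on $\{u<\eta\}$.

\begin{lemma}\label{lem:cacc}
Let $u$ be a nonnegative supersolution in $I'\times B$.
\begin{itemize}
\item[(i)] For $\kappa>0$, $z=(\kappa-u)_+$ and $Z=\|z\|_{L^\infty(I'\times B^c)}$,
\[
\ddt\int\tau^2z^p+c\,\cE^K(\tau z^{p/2})\le C\int(g+U_1)\tau^2z^p+C\rho^{-\alpha}\int_B(z^p+Zz^{p-1}).
\]
\item[(ii)] With $C$ independent of $\eta$,
\[
\ddt\int\tau^2w+\frac12\cE^{j(t)}_{B_r}(w)\le C\int_{B\cap\{u<1\}}(W+\rho^{-\alpha}).
\]
\item[(iii)] If $\inf u>0$ and $0<a<1$, then, with constants depending also on $a$,
\[
-\ddt\int\tau^2u^a+c\,\cE^K(\tau u^{a/2})\le C\int_B(W\tau^2+\rho^{-\alpha})u^a .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In each case we apply \eqref{eq:chain} and estimate from below the integrand of $-\cE_t(u,\tau^2G'(u))$, which is
\[
S=(u_y-u_x)\big(\tau_x^2G'(u_x)k_{xy}-\tau_y^2G'(u_y)k_{yx}\big).
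\]

(i) Let $\psi(a)=\eps+\frac12(a+\sqrt{a^2+\eps^2})$, $\tilde z=\psi(\kappa-u)$ and $G(u)=-\tilde z^p/p$. As $\psi$ is convex,
\[
S\ge(\tilde z_x-\tilde z_y)(\tau_x^2\tilde z_x^{p-1}k_{xy}-\tau_y^2\tilde z_y^{p-1}k_{yx}).
\]
Take $v=F=\tilde z^{p/2}$ and $\zeta=|v_x-v_y|$. For $\tilde z_x\ge\tilde z_y$ we get \eqref{eq:S} from
\[
(\tilde z_x-\tilde z_y)(\tilde z_x^{p-1}-\tilde z_y^{p-1})\ge\tfrac{4(p-1)}{p^2}\zeta^2,\qquad
Q=(\tilde z_x-\tilde z_y)\tilde z_y^{p-1}\le\tilde z_x^p-\tilde z_y^p\le2\zeta\bar F .
\]
For $x\in B$ and $y\notin B$ we have $S\ge-\tilde z_y\tilde z_x^{p-1}\tau_x^2k_{xy}$, and by \eqref{cutoff}
\begin{equation}\label{eq:ext}
\tau_x^2\int_{B^c}k_{xy}\dd y\le2\Lambda^2\rho^{-\alpha}.
\end{equation}
Apply Lemma~\ref{lem:alg} and \eqref{eq:prod}, and let $\eps\to0$, using Fatou's lemma for the energy. This gives the claim with $W$ in place of $g+U_1$ and with constants depending only on $d,\alpha,\Lambda$. The right-hand side is finite because $z$ is bounded. For small $\delta_0$, Lemma~\ref{lem:form} absorbs the contribution of $U_0$.

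(ii) Let $\tilde u=\beta(u)+\eta$ and $G(u)=\log\tilde u$. By concavity, $(u_y-u_x)\beta'(u_x)\ge\tilde u_y-\tilde u_x$. For $\xi=w_x-w_y\ge0$ and $\zeta=1-e^{-\xi}$ it follows that
\begin{align*}
S&\ge(e^\xi+e^{-\xi}-2)\tau_x^2k_{xy}+\zeta(\tau_x^2k_{xy}-\tau_y^2k_{yx})\\
&\ge\tfrac12\xi^2\tau_\wedge^2j+\tfrac12\zeta^2\tau_x^2k_{xy}+\zeta(\tau_x^2k_{xy}-\tau_y^2k_{yx}).
\end{align*}
Apply Lemma~\ref{lem:alg} to $S-\frac12\xi^2\tau_\wedge^2j$ with $v=w$ and $F=\one_{\{u<1\}}$. For $x\in B$ and $y\notin B$, the inequalities $u_y\ge0$ and $u\beta'(u)\le\beta(u)$ give $S\ge-\one_{\{u_x<1\}}\tau_x^2k_{xy}$. Now use \eqref{eq:ext}.

(iii) Take $G(u)=u^a/a$, $v=F=u^{a/2}$ and $\zeta=|v_x-v_y|$. For $u_x\le u_y$ we get \eqref{eq:S} from
\[
(u_y-u_x)(u_x^{a-1}-u_y^{a-1})\ge\tfrac{4(1-a)}{a^2}\zeta^2,\qquad Q=(u_y-u_x)u_y^{a-1}\le\tfrac2a\zeta\bar F .
\]
For $x\in B$ and $y\notin B$ we have $S\ge-u_x^a\tau_x^2k_{xy}$. Conclude by Lemma~\ref{lem:alg}, \eqref{eq:prod} and \eqref{eq:ext}.
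\end{proof}

By \eqref{Q}, condition \eqref{eq:red} also holds with $g=g_{\delta_0}$, $U_1=0$, and a finite $M_1$ over which we have no control. We call this the \emph{qualitative decomposition}.

\begin{lemma}[Minimum principle]\label{lem:min}
Let $u$ be a nonnegative supersolution in $[t_1,t_2]\times B$ with $u\ge\kappa$ on $[t_1,t_2]\times B_r^c$ and $u(t_1)\ge\kappa$ in $B$. Then $u\ge\kappa$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:cacc}(i) with the qualitative decomposition. Since $z=0$ outside $B_r$, the function $y=\int z^p$ satisfies $y'\le C(g_{\delta_0}+\rho^{-\alpha})y$ and $y(t_1)=0$.
\end{proof}

\section{Weak parabolic Harnack inequalities}\label{sec:wHI}

\subsection{A lower bound in terms of the potential}
This subsection does not use \eqref{Q}.

\begin{lemma}\label{lem:shrink}
For every $\sigma\in(0,1)$ there is $\eta=\eta_\sigma\in(0,1)$ with the following property. Let $\rho\le r$, $B=B_{r+2\rho}$ and $2B\subset\Omega$. Let $u$ be a nonnegative supersolution in $I'\times B$, with $I'$ compact. Let $m>0$ satisfy $\sigma m^{\alpha/d}\le|I'|\wedge\rho^\alpha$ and
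\[
|\{u(t)<1\}\cap B|\le m,\qquad|\{u(t)\ge1\}\cap B_r|\ge\sigma m\qquad\text{for all }t\in I'.
\]
Then $|\{u<\eta\}\cap(I'\times B_r)|\le3\sigma m|I'|$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cacc}(ii), for the balls $B_{r+\rho}\subset B$, and \eqref{eq:red} give
\[
\int_{I'}\cE^{j(t)}_{B_{r+\rho}}(w)\dd t\le2(\ell+2)m+C\big(m+|I'|m^{1-\alpha/d}+|I'|\rho^{-\alpha}m\big)\le C_\sigma\ell\,|I'|\,m^{1-\alpha/d}.
\]
Outside a set of times of measure at most $\sigma|I'|$ we have $g(t)\le M_1\sigma^{-2}m^{-\alpha/d}$. Let $I''$ be the set of those remaining times at which $|\{u(t)<\eta\}\cap B_r|\ge\sigma m$. For almost every $t\in I''$, Lemma~\ref{lem:K2} applies to $v=(w/\ell)\wedge1$, with $\sigma^2/M_1$ in place of $\sigma$. It gives $\cE^{j(t)}_{B_{r+\rho}}(w)\ge c_\sigma\ell^2m^{1-\alpha/d}$. Thus $|I''|\le C_\sigma|I'|/\ell\le\sigma|I'|$ for small $\eta$. Each of the three sets of times now contributes at most $\sigma m|I'|$.
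\end{proof}

\begin{lemma}\label{lem:DG}
There are $T_0,\eps,c,C_1>0$ with the following property. Let $B_4\subset\Omega$ and $T\le T_0$. Let $u$ be a nonnegative supersolution in $Q_0=[t_*-T,t_*]\times B_2$ with $|\{u<1\}\cap Q_0|\le\eps^pT^{1+d/\alpha}$. Then
\[
u(t_*)\ge c\exp\big(-C_1\cP_{B_2}(t_*,T)\big)\quad\text{in }B_1 .
\]
\end{lemma}

\begin{proof}
For $i\ge0$ let $s_i=8^{-i}T$, $r_i=1+2^{-i}$ and $\rho_i=2^{-i}/6$, and put
\[
I_i=[t_*-s_i,t_*],\qquad Q_i=I_i\times B_{r_i},\qquad B_i'=B_{r_i-\rho_i}=B_{r_{i+1}+2\rho_i}.
\]
We take $T_0\le1/36$, so that $s_i\rho_i^{-\alpha}\le2^{-i}$. Define
\[
h_i=2^{-i}+\fint_{I_i}\omega_{B_2}(t,s_i)\dd t\le1+M_1 .
\]
The function $s\mapsto s^\nu\fint_{t_*-s}^{t_*}\omega_{B_2}(t,s)\dd t$ is nondecreasing. Comparing $h_i$, for $i\ge1$, with the integral over $[s_i,s_{i-1}]$ therefore gives
\begin{equation}\label{eq:sumh}
\sum_ih_i\le C\big(1+\cP_{B_2}(t_*,T)\big).
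\end{equation}
We construct levels $1=\kappa_0>\kappa_1>\dots>0$ such that the numbers
\[
b_i=\frac1{\kappa_i}\Big(s_i^{-1-d/\alpha}\iint_{Q_i}(\kappa_i-u)_+^p\Big)^{1/p},\qquad e_i=b_i+h_i
\]
satisfy
\begin{equation}\label{eq:rec}
b_{i+1}\le\eps\wedge\frac{e_i}2,\qquad\log\frac{\kappa_i}{\kappa_{i+1}}\le Ce_i .
\end{equation}
By hypothesis $b_0\le\eps$. Suppose that $\kappa_i$ is given and $b_i\le\eps$. Dividing $u$ by $\kappa_i$, we assume $\kappa_i=1$ in Steps 1--3.

\emph{Step 1: energy estimate.} Let $\theta=2^{-i-2}$ and $z=(1-\theta-u)_+$. Let $\tau$ be the cutoff function for $B_i'\subset B_{r_i}$, and $y=\int\tau^2z^p$. We have $z\le1$ and $z^{p-1}\le\theta^{-1}(1-u)_+^p$. Split $U_1$ at the height $1/s_i$ and apply H\"older's inequality to the upper part. Then Lemma~\ref{lem:cacc}(i) becomes
\[
y'+c\,\cE^K(\tau z^{p/2})\le Cgy+Cs_i^{\nu-1}\omega_{B_2}(t,s_i)\,y^{1-1/p}+\frac C{s_i}\int_{B_{r_i}}(1-u)_+^p .
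\]
Choose $t'\in I_i\setminus I_{i+1}$ with $y(t')\le2s_i^{d/\alpha}b_i^p$, and let $Y=\max_{[t',t_*]}y$. Gronwall's lemma gives $Y\le Cs_i^{d/\alpha}b_i^p+Cs_i^\nu h_iY^{1-1/p}$. By Young's inequality, and another integration of the differential inequality,
\begin{equation}\label{eq:sup}
\sup_{I_{i+1}}y+\int_{I_{i+1}}\cE^K(\tau z^{p/2})\dd t\le Cs_i^{d/\alpha}e_i^p .
\end{equation}
Lemma~\ref{lem:form} now gives $\iint_{Q_{i+1}}z^{p\chi}\le Cs_i^{1+d/\alpha}e_i^{p\chi}$. So far no constant depends on $\eps$ or $T_0$.

\emph{Step 2: the case $h_i\le\eps$.} Let $\eps=1/(4L+4)$, with $L$ to be chosen, and put $\kappa_{i+1}=1-\theta-Le_i$. Since $\theta\le e_i\le2\eps$, we have $\kappa_{i+1}\ge1-(L+1)e_i\ge1/2$. From $(\kappa_{i+1}-u)_+^p\le(Le_i)^{-p\alpha/d}z^{p\chi}$ we get $b_{i+1}\le CL^{-\alpha/d}e_i$. Fix $L$ with $CL^{-\alpha/d}\le1/2$. Then \eqref{eq:rec} holds.

\emph{Step 3: the case $h_i>\eps$.} We have $z\ge1/4$ on $\{u<1/2\}$, and $e_i\le2+M_1$. So \eqref{eq:sup} gives
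\[
|\{2u(t)<1\}\cap B_i'|\le m:=Cs_i^{d/\alpha}\quad\text{for all }t\in I_{i+1}.
\]
Fix $T_0$ so small that $m\le|B_1|/2$. Then $|\{2u(t)\ge1\}\cap B_{r_{i+1}}|\ge m$. Choose $\sigma$, independent of $i$ and $T$, with $\sigma m^{\alpha/d}\le s_{i+1}$ and $3\sigma m\le(\eps/2)^ps_{i+1}^{d/\alpha}$. Apply Lemma~\ref{lem:shrink} to $2u$ on $I_{i+1}\times B_i'$, and put $\kappa_{i+1}=\eta_\sigma/2$. Then $b_{i+1}\le\eps/2$. Since $e_i>\eps$, \eqref{eq:rec} holds again.

\emph{Step 4: conclusion.} By \eqref{eq:rec}, $\sum b_i\le2\eps+\sum h_i$. Hence $\lim\kappa_i\ge\exp(-C-C\sum h_i)$. By \eqref{eq:sup},
\[
\int_{B_1}\big((1-2^{-i-2})\kappa_i-u(t_*)\big)_+^p\le Cs_i^{d/\alpha}\to0 .
\]
So $u(t_*)\ge\lim\kappa_i$ in $B_1$, and \eqref{eq:sumh} completes the proof.
\end{proof}

\begin{proposition}\label{prop:pot}
Let $\sigma\in(0,1)$, $B_{8r}\subset\Omega$ and $\sigma r^\alpha\le t_2-t_1\le r^\alpha$. Let $u$ be a nonnegative supersolution in $[t_1,t_2]\times B_{8r}$ with $|\{u(t_1)\ge1\}\cap B_r|\ge\sigma|B_r|$. Then
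\[
u(t_2)\ge c_\sigma\exp\big(-C_1\cP_{B_{2r}}(t_2,r^\alpha)\big)\quad\text{in }B_r .
\]
\end{proposition}

\begin{proof}
Take $r=1$. Lemma~\ref{lem:cacc}(ii), for $B_1\subset B_2$, gives for $t\in[t_1,t_2]$
\[
\ell\int_{\{u(t)<\eta\}}\tau^2\le\int\tau^2w(t)\le(\ell+2)\Big(\int\tau^2-\sigma|B_1|\Big)+C .
\]
Hence $|\{u(t)\ge\eta\}\cap B_2|\ge\sigma|B_1|-C/\ell\ge\sigma|B_1|/2$ for some $\eta$ depending on $\sigma$. Let $T=\sigma\wedge T_0$. Apply Lemma~\ref{lem:shrink} to $u/\eta$ on $[t_2-T,t_2]\times B_4$, with inner ball $B_2$, $m=|B_4|$ and a sufficiently small parameter $\sigma'$. Then $u/(\eta\,\eta_{\sigma'})$ satisfies the hypothesis of Lemma~\ref{lem:DG} with $t_*=t_2$.
\end{proof}

\subsection{Propagation of positivity}
We say that $\Pos(T,\rho,\kappa)$ holds if the following is true. Whenever $D\subset\Omega$ is open, $t_2-t_1\le T$, and $u$ is a nonnegative supersolution in $[t_1,t_2]\times D$ with $u(t_1)\ge1$ in $D$, then $u\ge\kappa$ in $[t_1,t_2]\times D_\rho$. This property persists when $\rho$ increases.

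\begin{lemma}\label{lem:amp}
If $0<\kappa\le1$ and $4C_0T\rho^{-\alpha}\le\kappa$, then $\Pos(T,\rho,\kappa)$ implies $\Pos(T,6\rho/\kappa,\frac12)$.
\end{lemma}

\begin{proof}
Suppose that $u\ge m$ on $[t_1,t_2]\times D'$, where $0\le m\le1/2$ and $D'\subset D$ is open. By Lemma~\ref{lem:modify}, $(u-m)_++C_0\rho^{-\alpha}(t-t_1)$ is a nonnegative supersolution in $[t_1,t_2]\times D'_\rho$. It is at least $1/2$ at time $t_1$, hence at least $\kappa/2$ on $[t_1,t_2]\times D'_{2\rho}$. So $u\ge m+\kappa/4$ there. Start with $m=0$ and $D'=D$, and repeat $\lceil2/\kappa\rceil\le3/\kappa$ times.
\end{proof}

\begin{proposition}\label{prop:pos}
There is $C_*=C_*(d,\alpha,\Lambda,M_1)$ such that $\Pos(T,\rho,\frac12)$ holds whenever $\rho^\alpha\ge C_*T$.
\end{proposition}

\begin{proof}
We will find $A>1$ and $C_*$, depending only on $d,\alpha,\Lambda,M_1$, such that
\begin{equation}\label{eq:improve}
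\Pos(T,\rho,\tfrac12)\ \text{ and }\ \rho^\alpha\ge C_*T\quad\Longrightarrow\quad\Pos(AT,\tfrac12A^{1/\alpha}\rho,\tfrac12).
\end{equation}
This suffices. Indeed, $\cP=0$ for the qualitative decomposition. So Proposition~\ref{prop:pot}, with $r=(t-t_1)^{1/\alpha}$, gives $\Pos(T,8T^{1/\alpha},\kappa_*)$ for some $\kappa_*>0$ and all $T$. By Lemma~\ref{lem:amp} there is a finite $\lambda$ such that $\Pos(T,\lambda T^{1/\alpha},\frac12)$ holds for all $T$. By \eqref{eq:improve} we may halve $\lambda$ as long as $\lambda^\alpha\ge C_*$.

\emph{Step 1: parameters.} Let $c_1\le1$ be the constant $c_{1/2}$ of Proposition~\ref{prop:pot}. Fix an integer $N$ with $2C_1M_1N^{-1/p}\le1/8$. Put $L=18N$, $b=L^8$, $A=b^n$ and
\[
H=4M_1b+2M_1N^{-1/p}\log A,\qquad\kappa=c_1e^{-C_1H}.
\]
Then $24L^n/\kappa\le24c_1^{-1}e^{4C_1M_1b}A^{1/4}$. We fix the integer $n$ so large that
\begin{equation}\label{eq:gain}
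24L^n/\kappa\le\tfrac12A^{1/2}\le\tfrac12A^{1/\alpha},
\end{equation}
and set $C_*=A\max\{64,\,4C_0n,\,16C_0/\kappa\}$.

Assume the left side of \eqref{eq:improve}. Let $u$ be a nonnegative supersolution in $[t_1,t_2]\times D$, with $t_2-t_1\le AT$ and $u(t_1)\ge1$ in $D$. Apply Proposition~\ref{prop:pot} with $r=(t-t_1)^{1/\alpha}\le\rho/8$. For open $E\subset D$ and $t\in(t_1,t_2]$ we obtain
\begin{equation}\label{eq:good}
\cP_E(t,AT)\le H\quad\Longrightarrow\quad u(t)\ge\kappa\ \text{ in }E_\rho .
\end{equation}
For $0\le i\le n$ put $T_i=b^iT$, $\rho_i=L^i\rho$ and $\kappa_i=\kappa(\frac12-\frac i{4n})$. We prove by induction:
\begin{itemize}
\item[$(*_i)$] If $E\subset D$ is open, $[a,a']\subset[t_1,t_2]$, $a'-a\le T_i$ and $u(a)\ge\kappa$ in $E$, then $u\ge\kappa_i$ in $[a,a']\times E_{\rho_i}$.
\end{itemize}
Statement $(*_0)$ follows from $\Pos(T,\rho,\frac12)$. Assume $(*_i)$ for some $i<n$. Let $E,a,a'$ be as in $(*_{i+1})$, and let $x_0\in E_{\rho_{i+1}}$.

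\emph{Step 2: choice of a layer.} The layers
\[
S^l=\{6l\rho_i<|x-x_0|<6(l+1)\rho_i\},\qquad l=1,\dots,N,
\]
are disjoint subsets of $E$. Since $\sum_l\omega_{S^l}^p\le\omega_\Omega^p$, we have $\frac1N\sum_l\omega_{S^l}\le M_1N^{-1/p}$ pointwise. So there is an $l$ with
\[
\int_{T_{i+1}}^{AT}\Big(\frac1s\int_{a-s}^{a+s}\omega_{S^l}(t',s)\dd t'\Big)\frac{\dd s}s\le2M_1N^{-1/p}\log A .
\]
For $t\in[a,a']$ and $s\ge T_{i+1}$ we have $(t-s,t)\subset(a-s,a+s)$. Hence
\[
\cP_{S^l}(t,AT)\le\cP_\Omega(t,T_{i+1})+2M_1N^{-1/p}\log A .
\]
By \eqref{eq:avg}, the times $t\in[a,a']$ with $\cP_\Omega(t,T_{i+1})>4M_1b$ have measure at most $T_i/2$. At all other times in $(a,a']$, \eqref{eq:good} gives $u(t)\ge\kappa$ in $(S^l)_{\rho_i}$. The same holds at $t=a$ by assumption. So every $t\in[a,a']$ is preceded, within distance $T_i$, by a time in $[a,t]$ at which $u\ge\kappa$ in $(S^l)_{\rho_i}$. By $(*_i)$,
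\[
u\ge\kappa_i\quad\text{in }[a,a']\times\{(6l+2)\rho_i<|x-x_0|<(6l+4)\rho_i\}.
\]

\emph{Step 3: filling the layer.} By Lemma~\ref{lem:modify}, the function
\[
\tilde u=u+\kappa\one_{\{|x-x_0|\ge(6l+4)\rho_i\}}+C_0\kappa\rho_i^{-\alpha}(t-a)
\]
is a supersolution in $[a,a']\times B_{(6l+3)\rho_i}(x_0)$. The double of this ball lies in $E$. We have $\tilde u\ge\kappa_i$ outside $B_{(6l+2)\rho_i}(x_0)$ and at time $a$. Lemma~\ref{lem:min} gives $\tilde u\ge\kappa_i$. Near $x_0$ and for all $t\in[a,a']$, therefore,
\[
u\ge\kappa_i-C_0\kappa AT\rho^{-\alpha}\ge\kappa_{i+1}.
\]
This proves $(*_{i+1})$.

Finally, $(*_n)$ with $E=D$ and $a=t_1$ gives $\Pos(AT,L^n\rho,\kappa/4)$. Lemma~\ref{lem:amp} and \eqref{eq:gain} yield \eqref{eq:improve}.
\end{proof}

We can now remove the potential from Proposition~\ref{prop:pot}.

\begin{proposition}[Growth lemma]\label{prop:growth}
Let $\sigma\in(0,1)$, $B_{16r}\subset\Omega$ and $\sigma r^\alpha\le t_2-t_1\le r^\alpha$. Let $u$ be a nonnegative supersolution in $[t_1,t_2]\times B_{16r}$ with $|\{u(t_1)\ge1\}\cap B_r|\ge\sigma|B_r|$. Then $u(t_2)\ge c_\sigma$ in $B_r$.
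\end{proposition}

\begin{proof}
Let $T=(\frac\sigma2\wedge C_*^{-1})r^\alpha$. By \eqref{eq:avg} there is $t'\in[t_2-T,t_2]$ with $\cP_\Omega(t',(2r)^\alpha)\le C_\sigma$. Proposition~\ref{prop:pot}, with radius $2r$, gives $u(t')\ge c_\sigma$ in $B_{2r}$. Now apply $\Pos(T,r,\frac12)$.
\end{proof}

\subsection{Proof of the weak Harnack inequalities}
We take $R=1$ and $t_0=0$. After adding $\|f\|_\infty(t+1)$ to $u$, we may assume $f=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By homogeneity it suffices to bound $\int_{(-1,0)\times B_1}u^{p_0}$ when $\inf_{Q^\oplus}u\le1$. Let $s_0=(1-2^{-\alpha})/2$ and $D^n=(-1,2^{-n}s_0)\times B_{1+2^{-n-1}}$.

\emph{Step 1.} For every $\sigma_0>0$ there is $\lambda_0$, depending only on $\sigma_0$ and the data, with $|\{u\ge\lambda_0\}\cap D^0|\le\sigma_0$.

Indeed, suppose that this measure exceeds $\sigma_0$, and let $r=1/32$. Then $\{u(t_1)\ge\lambda_0\}$ has density at least $c\sigma_0$ in $B_r(x_1)$ for some $(t_1,x_1)\in D^0$. Divide the segment from $(t_1,x_1)$ to a given point of $Q^\oplus$ into $2048$ equal parts. The spatial steps are at most $r$, and the time steps lie in $[s_0/2048,r^\alpha]$. Applying Proposition~\ref{prop:growth} at each step gives $\inf_{Q^\oplus}u\ge c_{\sigma_0}\lambda_0$. This is impossible for large $\lambda_0$.

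\emph{Step 2.} The cylinders $C_r(t,x)=(t-r^\alpha,t+r^\alpha)\times B_r(x)$ are the balls of the metric $|t-s|^{1/2}\vee|x-y|^{\alpha/2}$. Let $\vartheta=4^{-(d+\alpha)/\alpha}$ and $E_n=\{u\ge\lambda_0\Gamma^n\}\cap D^n$. We choose $\sigma$, and then $\Gamma>1$ and $\sigma_0$, such that $|E_n|\le\sigma_0\vartheta^n$ for all $n$. The case $n=0$ is Step 1. Assume the bound for $n$.

For a density point $z=(t,x)\in E_{n+1}$, let $r$ be the largest radius with $|E_{n+1}\cap C_r(z)|\ge\sigma|C_r|$. Then $r\le C(\sigma_0/\sigma)^{1/(d+\alpha)}4^{-n/\alpha}$. Put $r'=4^{1/\alpha}r$. If $\sigma_0/\sigma$ is small, then $r'\le1/32$ and
\[
C^+(z):=(t+2r^\alpha,t+3r^\alpha)\times B_r(x)\subset D^n\cap C_{r'}(z).
\]
Some time slice of $E_{n+1}\cap C_r(z)$ has density at least $\sigma$ in $B_r(x)$. Proposition~\ref{prop:growth}, with radius $r'$, gives $C^+(z)\subset E_n$ if $\Gamma=\Gamma_\sigma$ is large.

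By Vitali's lemma there are disjoint cylinders $C_{r_l'}(z_l)$ such that the cylinders $\widehat C_l$ with the same centers and radii $5^{2/\alpha}r_l'$ cover almost all of $E_{n+1}$. By maximality of the radii,
\[
|E_{n+1}|\le\sigma\sum_l|\widehat C_l|=C(d,\alpha)\,\sigma\sum_l|C^+(z_l)|\le C(d,\alpha)\,\sigma|E_n| .
\]
The choice $\sigma=\vartheta/C(d,\alpha)$ closes the induction. Any $p_0\in(0,1)$ with $\Gamma^{p_0}\vartheta<1$ now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
This is the finite Moser iteration of \cite{FK,KW1}. Adding a constant and letting it tend to zero, we may assume $\inf u>0$. Let $a_i=\chi^{-i}$, and fix $n$ with $a_n\le p_0$. Let $Q_i=(-1,s_i)\times B_{r_i}$, $0\le i\le n$, with equally spaced $s_i$ and $r_i$, increase from $(-1,-1+2^{-\alpha})\times B_{1/2}$ to $(-1,0)\times B_1$.

Let $1\le i\le n$, let $\tau$ be the cutoff function for $B_{r_{i-1}}\subset B_{r_i}$, and put $y=\int\tau^2u^{a_i}$. For small $\delta$, Lemma~\ref{lem:cacc}(iii), \eqref{Q} and Lemma~\ref{lem:form} give
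\[
-y'+c\,\cE^K(\tau u^{a_i/2})\le Cg_\delta y+C\int_{B_{r_i}}u^{a_i}.
\]
Apply Gronwall's lemma backwards from a time in $(s_{i-1},s_i)$ at which $y\le C\iint_{Q_i}u^{a_i}$. With Lemma~\ref{lem:form} we obtain $\iint_{Q_{i-1}}u^{a_{i-1}}\le C'(\iint_{Q_i}u^{a_i})^\chi$, where $C'$ depends on $\|g_\delta\|_{L^1}$. Hence $\iint_{Q_0}u\le C'(\iint_{Q_n}u^{p_0})^{1/p_0}$, and part (i) applies.
\end{proof}

\section{Pointwise regularity estimates}\label{sec:hoelder}

The argument is the usual decay of oscillation. Since $u$ is bounded, \eqref{eq:tail} controls all long jumps, and no decay at infinity is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $R=1$ and fix $(t_*,x_*)\in I_{1/2}(t_0)\times B_1$. Let $r_0=r_0(\alpha)\le1/2$ satisfy $r_0^\alpha<1-2^{-\alpha}$. For $\gamma\le\alpha/2$ and $\theta^{\alpha/2}\le1/2$, put
\[
r_n=\theta^nr_0,\qquad Q_n=[t_*-r_n^\alpha,t_*]\times B_{r_n}(x_*),\qquad o_n=\theta^{n\gamma}(2\|u\|_\infty+\|f\|_\infty).
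\]
It suffices to find nested intervals $[m_n,m_n+o_n]$ that contain the essential range of $u$ on $Q_n$. Let $m_0=-\|u\|_\infty$, and suppose that $m_0,\dots,m_n$ have been found.

Let $r=2^{1/\alpha}r_{n+1}$ and $t_1=t_*-r^\alpha$, with $\theta$ so small that $16r\le r_n/2$. We may assume that $u(t_1)\ge m_n+o_n/2$ on half of $B_r(x_*)$; otherwise consider $-u$. During $[t_1,t_*]$, the function $\psi=(m_n-u)_+$ vanishes on $B_{r_n}(x_*)$. It is at most $o_i$ on $B_{r_i}(x_*)$ for $i<n$, and at most $o_0$ everywhere. By \eqref{eq:tail} and Lemma~\ref{lem:modify}, $(u-m_n)_++F\cdot(t-t_1)$ is a nonnegative supersolution in $[t_1,t_*]\times B_{r_n/2}(x_*)$, where
\[
F=\|f\|_\infty+C\sum_{i=1}^no_{i-1}r_i^{-\alpha}\le C\theta^{-\gamma}o_nr_n^{-\alpha}.
\]
Proposition~\ref{prop:growth}, with $\sigma=1/2$, gives
\[
u-m_n\ge c\,o_n-Fr^\alpha\ge(c-C\theta^{\alpha/2})o_n\quad\text{in }Q_{n+1},
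\]
with $c,C$ independent of $\theta$ and $\gamma$. Choose $\theta$ with $C\theta^{\alpha/2}\le c/2$, and then $\gamma$ with $\theta^\gamma\ge1-c/2$. Then $m_{n+1}=m_n+o_n-o_{n+1}$ has the required property.
\end{proof}

\section{Extension to second order operators}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Supersolutions are defined as in Definition~\ref{def:sol}, with the spaces $H^1(B)$ and $H^1_0(B)$ and the form $\cE_t(u,\phi)=\int A\nabla u\cdot\nabla\phi-(b\cdot\nabla u)\phi$. Put $\alpha=2$, and read both $\cE^K_B(v)$ and $\cE^j_B(v)$ as $\int_B|\nabla v|^2$. Use cutoff functions with $|\nabla\tau|\le1/\rho$.

Then \eqref{poinc} and \eqref{sob} are classical, and Lemma~\ref{lem:modify} and \eqref{eq:Kj} are trivial. Lemma~\ref{lem:cacc} follows from \eqref{eq:chain} with the same functions $G,v,F$. Indeed, in all three cases the chain rule gives
\[
-G''(u)|\nabla u|^2\ge c|\nabla v|^2,\qquad G'(u)|\nabla u|\le CF|\nabla v| .
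\]
By Young's inequality,
\[
-\cE_t(u,\tau^2G'(u))\ge c\int\tau^2|\nabla v|^2-C\int(|b|^2\tau^2+|\nabla\tau|^2)F^2,
\]
which replaces Lemma~\ref{lem:alg}. All remaining arguments use the operator only through these statements, and use only $\alpha\le2$ and $\alpha<d$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $K=J=|x-y|^{-d-\alpha}$, and the integral in \eqref{eq:W} is taken over $\R^d$. We use kernels
\[
k=K(\one_{Z^c}+\eta\one_Z),\qquad0\le\eta\le1,\qquad Z\subset\{(x,y):|y|>|x|\},
\]
where $Z$ has positive distance from the diagonal. Then $K/2\le k_s\le K$, and $W(x)$ is at most the integral of $K(x,y)$ over those $y$ with $(x,y)\in Z$ or $(y,x)\in Z$.

Fix smooth, nonnegative, radially nondecreasing functions $\psi_1,\psi_2,\psi_3$, constant near infinity, such that $\psi_1=|x|^2$ in $B_2$ and
\[
\one_{B_{3/2}^c}\le\psi_2\le\one_{B_1^c}\le\psi_3\le\one_{B_{1/2}^c}.
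\]
Suppose that $|x|<2$ and that the section of $Z$ at $x$ is $\{y:|y|>|x|,\ |x-y|>\varrho\}$. Then
\begin{equation}\label{eq:barrier}
L\psi_2(x)\le C(\varrho^{2-\alpha}+\eta\varrho^{-\alpha}),\qquad
L\psi_1(x)\le C(\varrho^{2-\alpha}+\eta\varrho^{-\alpha})-c|x|^{2-\alpha}\one_{\{|x|\ge2\varrho\}},
\end{equation}
with constants depending only on $d,\alpha$. The term $\varrho^{2-\alpha}$ comes from Taylor's formula on $B_\varrho(x)$, and $\eta\varrho^{-\alpha}$ from $Z$. All other jumps contribute nonpositive terms, and those into $B_{|x|/2}$ give the last one.

\subsection{The weak Lebesgue space}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
For $\eps\in(0,1)$ let $\varrho(x)=\eps_0(|x|\vee\eps)$, $\eta=0$ and $Z=\{|y|>|x|,\ |x-y|>\varrho(x)\}$. Fix $\eps_0\le1/2$ with $C\eps_0^{2-\alpha}\le c$. If $k_a(x,y)\ne0$, then $|x-y|\ge\varrho(x)/2$. Hence $W\le C(|x|\vee\eps)^{-\alpha}$. So $W$ is bounded, and $[W]$ is bounded uniformly in $\eps$.

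By \eqref{eq:barrier}, $\psi_1$ is a stationary nonnegative supersolution in $B_2$ with $f=-C\eps^{2-\alpha}$. Its infimum over $B_1$ is zero. Letting $\eps\to0$ contradicts \eqref{eq:wHI}.
\end{proof}

\subsection{A discontinuous solution}
The solution is created at $x=0$, along a Cantor set of times.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
\emph{Step 1: the building block.} Let $k^1$ be the kernel with $\eta=\eps^2$ and $Z=\{|x|<2,\ |y|>|x|,\ |x-y|>\eps\}$. For $0<\lambda\le1$, let $k^\lambda$ be the kernel with $\lambda Z$ in place of $Z$. We have $W^1\le C_\eps(1+|x|)^{-d-\alpha}$ and $W^\lambda=\lambda^{-\alpha}W^1(\cdot/\lambda)$. So the $W^\lambda$ are uniformly bounded in $L^1\cap L^{d/\alpha}$. Moreover,
\begin{equation}\label{eq:sector}
\Big|\iint(u_x-u_y)(\phi_x+\phi_y)k_a^\lambda\Big|\le2\,\cE^K(u)^{1/2}\Big(\int W^\lambda\phi^2\Big)^{1/2}.
\end{equation}
By Sobolev's inequality, the forms are uniformly bounded on $H^{\alpha/2}(\R^d)$. Each satisfies G\r{a}rding's inequality, because $W^\lambda$ is bounded. Thus the Cauchy problem for $k^\lambda$ is well posed in $\R+L^2(\R^d)$. Its solution operator preserves constants, and testing with the negative part shows that it preserves positivity.

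Let $\theta\le1/8$. By \eqref{eq:barrier}, $L\psi_1\le-c_2\psi_1+C\eps^{2-\alpha}$ and $L\psi_2\le C\eps^{2-\alpha}$ in $B_2$ for the kernel $k^1$. Hence, for $a\ge0$,
\[
\Psi=a+\theta^{-2}e^{-c_2t}\psi_1+\psi_2+2C\theta^{-2}\eps^{2-\alpha}t
\]
is a supersolution in $(0,\infty)\times B_2$. Put $T=c_2^{-1}\log(32\theta^{-2})$, and choose $\eps=\eps(\theta)$ with $2C\theta^{-2}\eps^{2-\alpha}T\le1/32$. Let $\cT$ be the solution operator of $k^1$ over time $T$. Lemma~\ref{lem:min}, applied to $1+\Psi-u$, gives
\begin{equation}\label{eq:expand}
0\le u_0\le1,\quad u_0\le a\text{ in }B_\theta\quad\Longrightarrow\quad\cT u_0\le a+\tfrac1{16}\text{ in }B_1 .
\end{equation}

For $K$, and for all $k^\lambda$ with $\lambda\le\theta$, we have $L\psi_3\le C_3(d,\alpha)$ everywhere. Indeed, $k^\lambda(x,\cdot)=K(x,\cdot)$ if $|x|\ge1/4$, and otherwise $\psi_3(x)=0$ and $k^\lambda\le K$. Put $S=2T/(1-2\theta^\alpha)$. Since $T$ grows only logarithmically in $1/\theta$, we can fix $\theta$ with $\theta^\alpha\le1/4$ and $C_3\theta^\alpha S\le1/16$.

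\emph{Step 2: the kernel.} Split $[0,S]$ into consecutive intervals of lengths $\theta^\alpha S,\,T,\,\theta^\alpha S,\,T$. On the second and fourth put $k(t)=k^1$. Split the first and third in the same proportions, now using $k^\theta$, and continue with $k^{\theta^2}$ and so on. At all other times put $k(t)=K$. Then $\eps^2K\le k\le K$ and $W\in L^\infty(\R;L^{d/\alpha}(\R^d))$.

After $n$ rounds, $2^n$ intervals of length $\theta^{n\alpha}S$ remain. Let $k_n=K$ on these intervals, and $k_n=k$ elsewhere. Let $u_n=1$ for $t\le0$, and let $u_n$ evolve according to $k_n$, except that it is multiplied by $\one_{B_{\theta^n}^c}$ at the right endpoint of each of the $2^n$ intervals. Then $0\le u_n\le1$.

Denote by $\cS_n$ this positive linear evolution from time $0$ to time $S$, and by $\cS_n'$ its parabolic rescaling by the factor $\theta$. Then $\cS_{n+1}=\cT\cS_n'\cT\cS_n'$. Comparison with $\psi_3+C_3t$ shows that $\cS_n'\one_{B_1^c}\le1/16$ in $B_\theta$.

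We claim that $\cS_n1\le1/4$ in $B_1$. This is clear for $n=0$. If it holds for $n$, then $\cT\cS_n'1\le\frac5{16}+\one_{B_1^c}$ by \eqref{eq:expand}. Applying $\cS_n'$ and then \eqref{eq:expand} once more, we find
\[
\cS_{n+1}1\le\tfrac5{16}\cdot\tfrac14+\tfrac1{16}+\tfrac1{16}<\tfrac14\quad\text{in }B_1 .
\]
By self-similarity, $v_n=1-u_n$ satisfies
\begin{equation}\label{eq:jump}
v_n(\theta^{l\alpha}S)\ge\tfrac34\ \text{ in }B_{\theta^l}\qquad\text{for }0\le l<n .
\end{equation}

\emph{Step 3: the limit.} The multiplications change $v_n$ in $L^1$ by a total of at most $2^n|B_{\theta^n}|$, which tends to zero. Between them, \eqref{eq:sector} and $0\le v_n\le1$ give
\[
\ddt\|v_n\|_2^2+\frac12\cE^K(v_n)\le8\|W^1\|_1 .
\]
So $v_n$ is bounded in $L^\infty_{loc}(\R;L^2)\cap L^2_{loc}(\R;H^{\alpha/2})$, and a subsequence converges weakly to some $v$ with $0\le v\le1$.

The forms of $k_n$ and $k$ are uniformly bounded, and agree outside a set of times of measure $(2\theta^\alpha)^nS\to0$. Therefore, for every $t\ge0$ and $\phi\in H^{\alpha/2}\cap L^\infty$,
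\[
\lim_n(v_n(t),\phi)=-\int_0^t\cE_s(v(s),\phi)\dd s .
\]
It follows that $v$ solves the equation, with $\partial_tv\in L^2_{loc}(\R;H^{-\alpha/2})$. In particular $v\in C(\R;L^2)$, and $v_n(t)\rightharpoonup v(t)$ for every $t$. Thus $v=0$ for $t\le0$, and $v$ satisfies the inequality in \eqref{eq:jump} for all $l$. No version of $v$ is continuous at $(0,0)$.
\end{proof}

\end{document}
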